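\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\operatorname{spc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Travelling on Graphs with Any Bounded Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give efficient polynomial-time approximation schemes for the Travelling
Salesperson problem (TSP) and the Steiner Tree problem (STP) on graphs of any
constant highway dimension. The only assumption is that locally sparse shortest
path covers exist. This solves an open problem of Disser, Feldmann, Klimm and
K\"onemann [WG~2019], who gave fully polynomial schemes (FPTASs) for highway
dimension~1. Under stronger sparsity assumptions, a polynomial-time scheme was
known for TSP [Feldmann and Filtser, SODA~2025], and a quasi-polynomial one for
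STP. We also extend the FPTASs to highway dimension~3. They cannot be extended to
all constants unless $\mathsf P=\mathsf{NP}$, since we show that both problems are
strongly $\mathsf{NP}$-hard for some constant highway dimension.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $n$ vertices with positive rational edge
lengths, and let $R\subseteq V$ be a set of \emph{terminals}. The \textsc{Steiner
Tree} problem (STP) asks for a cheapest connected subgraph containing~$R$. The
\textsc{Travelling Salesperson} problem (TSP) asks for a shortest closed walk
through~$R$. Classically $R=V$ for TSP. Our algorithms allow any $R$, and our
hardness result for TSP holds for $R=V$.

Unless $\mathsf P=\mathsf{NP}$, neither problem has a polynomial-time
approximation scheme (PTAS) on general graphs~\cite{CC,PY}. Both have one in
Euclidean spaces of fixed dimension~\cite{Arora} and in metrics of bounded
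doubling dimension\footnote{The doubling dimension is at most $\delta$ if each
ball is covered by $2^\delta$ balls of half its radius. We use the standard
consequence that a set of diameter at most $\Delta$ with pairwise distances at
least $\mu\le\Delta$ has $(2\Delta/\mu)^{O(\delta)}$ points.}~\cite{BGK,CHJ}.
Transportation networks need not be of this kind, since a single airport may serve
a great many destinations. Abraham et al.~\cite{AFGW} proposed to model them by
the \emph{highway dimension}. We use the same definition as Disser et
al.~\cite{DFKK}. Throughout, $d$ is the shortest path metric of $G$, diameters
refer to~$d$, and $B_v(r)=\{u: d(u,v)\le r\}$.

\begin{definition}\label{dfn:hd}
A \emph{shortest path cover} for a scale $r>0$ is a set $\spc(r)\subseteq V$ of
\emph{hubs} that meets every shortest path of length in $(r,2r]$. It is
\emph{locally $h$-sparse} if every ball $B_v(2r)$ contains at most $h$ hubs. The
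\emph{highway dimension} of $G$ is the least $h$ for which every scale has a
locally $h$-sparse shortest path cover.
\end{definition}

Disser et al.~\cite{DFKK} gave fully polynomial-time approximation schemes
(FPTASs) for both problems when $h=1$, and left open whether a PTAS exists for
every constant~$h$. The schemes known for larger $h$~\cite{FF,FFKP} need hubs that
are sparse in balls of radius \emph{strictly larger} than $2r$, and do not apply
under Definition~\ref{dfn:hd}. We ask whether Definition~\ref{dfn:hd} alone
suffices for a PTAS, and how far the FPTASs reach.

\subsection{Our results}

Our main theorem gives a PTAS for every $h$. The degree of the polynomial depends
on neither $h$ nor $\eps$, and the hubs need not be given. The theorem also
tolerates hubs that lie only on approximately shortest paths, as proposed by
Feldmann and Filtser~\cite{FF}. For $\eta\ge0$, say that a vertex $y$
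\emph{serves} the pair $u,v$ if
\[
 d(u,y)+d(y,v)\le(1+\eta)\,d(u,v).
\]
A set serves a pair if one of its vertices does. An \emph{$\eta$-approximate
cover} for scale $r$ is a set $\spc(r)$ serving all pairs at distance in $(r,2r]$.
We write $|G|$ for the encoding length of the input.

\begin{theorem}\label{thm:main}
Let $0<\eps\le\frac12$. On graphs of highway dimension $h$, both TSP and STP can
be approximated within $1+\eps$, with high probability, in time
$f(h,\eps)\cdot|G|^{O(1)}$ for some function~$f$. For TSP one can take
$f(h,\eps)=2^{2^{O(\log^2(h/\eps))}}$.

The same holds if, instead, locally $h$-sparse $\eta$-approximate covers can be
computed in polynomial time for $\eta=c\eps^2$, where $c>0$ is an absolute
constant.
\end{theorem}

Randomness enters only through the known algorithms for doubling metrics that we
call. Our second result extends the main theorem of~\cite{DFKK} while keeping the
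running time fully polynomial.

\begin{theorem}\label{thm:fptas}
TSP and STP admit deterministic FPTASs on graphs of highway dimension at most~$3$.
\end{theorem}

In Theorem~\ref{thm:main}, by contrast, the dependence on $1/\eps$ cannot be
expected to be polynomial.

\begin{theorem}\label{thm:hard}
TSP and STP are strongly $\mathsf{NP}$-hard on graphs of highway dimension at most
$289^2$. Neither has an FPTAS on these graphs unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

We have not optimized this constant, and we do not determine the exact highway
dimension at which the FPTASs cease to exist.

\subsection{Techniques}

Feldmann et al.~\cite{FFKP} introduced \emph{towns}: clusters that lie far from
all hubs and are left only through hubs. We find such clusters differently. We
start from a single vertex and repeatedly add the hubs near the vertices chosen so
far. A town is then a cluster far from the \emph{chosen} hubs, and it may well
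contain other hubs. The key fact (Lemma~\ref{lem:towns}) is that two rounds of
adding hubs suffice to serve every exit of such a cluster. This needs no sparsity
beyond radius~$2r$.

It follows that wherever the terminals fail to be doubling, many towns with
terminals share a small interface. We can then afford to connect the interface and
solve these towns separately. Cutting off dense regions from the smallest scale
upwards is an idea of Bartal et al.~\cite{BGK}, from whom we also take
net-respecting solutions. Feldmann and Filtser~\cite{FF} used such a reduction to
doubling instances for TSP with towns. For STP the reduction makes only the
terminals doubling, and we deal with the Steiner vertices using a theorem of
Borchers and Du~\cite{BD}.

Theorem~\ref{thm:fptas} follows the plan of~\cite{DFKK}: bound the treewidth by
the logarithm of the aspect ratio, and then use dynamic programming. Their bound
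rests on each component of short edges having at most one hub, which is special to
$h=1$. We show instead that for $h\le3$ such a component has small diameter, by
comparing the hubs of two nearby scales.

\subsection{Related work}

The original definition of Abraham et al.~\cite{AFGW} requires that, in each ball
of radius $4r$, some $h$ vertices hit all shortest paths longer than~$r$. It
implies Definition~\ref{dfn:hd}; see~\cite{Blum} for a comparison of the variants.
With $4$ replaced by a larger constant, Feldmann et al.~\cite{FFKP} obtained
quasi-polynomial approximation schemes for TSP and STP, and Feldmann and
Saulpic~\cite{FS} obtained PTASs for clustering problems.

The closest work is that of Feldmann and Filtser~\cite{FF}. They require
$h(\eta)$ vertices to hit $(1+\eta)$-approximate shortest paths in each ball of
radius $(4+8\eta)r$. For TSP they give a scheme with running time
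$2^{2^{O(\eps^{-1}\log^2(h(\eps)/\eps))}}n^{O(1)}$. Definition~\ref{dfn:hd} does
not imply their condition. For example, a spider with $m$ legs of two unit edges
each has highway dimension at most~$2$, but has $h(\eta)\ge m$ for all $\eta\le1$.
Conversely, they show how to compute locally $h(\eta)$-sparse $\eta$-approximate
covers in their setting. So Theorem~\ref{thm:main} applies there with
$h=h(c\eps^2)$, and gives a PTAS for STP under their definition too. We know of no
earlier PTAS for STP for arbitrary constant $h$ under any of the definitions
above.

On the negative side, the journal version of~\cite{DFKK} proves both problems
weakly $\mathsf{NP}$-hard for highway dimension~$1$. Hence
Theorem~\ref{thm:fptas} cannot be improved to exact polynomial-time algorithms
unless $\mathsf P=\mathsf{NP}$.

\section{Structure of graphs with bounded highway dimension}\label{sec:structure}

In this section, either $G$ has highway dimension at most $h$ and $\eta=0$, or
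$\eta\le\frac1{100}$ and locally $h$-sparse $\eta$-approximate covers can be
computed in polynomial time.

\begin{definition}
Let $W=(\ell_0,\ell_1]$ with $0<\ell_0<\ell_1$, and let
$\emptyset\ne S\subseteq V$. A \emph{$W$-extension} of $S$ is a set
$S'\supseteq S$ of vertices within distance $2\ell_1$ of $S$ that serves every
pair $u,v$ with
\begin{equation}\label{eq:ext}
 d(u,v)\in W\qquad\text{and}\qquad d(u,S)+d(v,S)\le\tfrac83\,d(u,v).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ext}
A $W$-extension of $S$ of size $O(\tau\log\tau)$ can be computed in polynomial
time, where $\tau=10h|S|\lceil\log_2(\ell_1/\ell_0)\rceil$.
\end{lemma}
\begin{proof}
Consider the scales $r_i=1.08^i\ell_0$ with $i\ge0$ and $r_i<\ell_1$. Let $H$
contain, for each of them, all $y\in\spc(r_i)$ with $d(y,S)\le2r_i$. Since
$1.08^{10}>2$, we have $|H|\le\tau$. Let $u,v$ satisfy~\eqref{eq:ext}, and choose
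$i$ with $r_i<d(u,v)\le1.08r_i$. Every vertex $y$ serving $u,v$ satisfies
\begin{equation}\label{eq:near}
 2d(y,S)\le d(u,S)+d(v,S)+d(u,y)+d(y,v)
 \le\left(\tfrac83+1.01\right)\cdot1.08\,r_i<4r_i.
\end{equation}
So every hub of $\spc(r_i)$ serving $u,v$ lies in $H$, and $S\cup H$ is a
$W$-extension. This proves the lemma when the covers can be computed.

Under Definition~\ref{dfn:hd} we use an idea of Abraham et al.~\cite{ADFGW}. Make
shortest paths unique by breaking ties lexicographically, and take the paths of
all pairs satisfying~\eqref{eq:ext}. By the above, $H$ meets each of them. Their
vertex sets have VC-dimension at most~$2$: of three vertices on one path, the
middle one lies on every path containing the other two. In set systems of constant
VC-dimension with a hitting set of size at most $\tau$, one of size
$O(\tau\log\tau)$ can be found in deterministic polynomial time~\cite{BrG}.
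Discard those of its vertices that lie on none of the paths, and add~$S$.
By~\eqref{eq:near}, the result lies within distance $2\ell_1$ of~$S$.
\qed\end{proof}

Extending twice produces towns.

\begin{lemma}\label{lem:towns}
Let every vertex of $Q\subseteq V$ be within distance $D$ of $S$, and let
$W=(\ell_0,\ell_1]$ with $\ell_0\le D/8$ and $\ell_1\ge\diam Q$. Let $S'$ be a
$W$-extension of $S$, and let $I$ be a $W$-extension of $S'$. In polynomial time
one can find $t_1,\dots,t_m\in Q$, with $m\ge0$, such that the \emph{towns}
$T_j=Q\cap B_{t_j}(3D/4)$ are disjoint and
\begin{enumerate}
\item[(a)] every vertex of $Q$ outside the towns is within distance $0.9D$ of $I$;
\item[(b)] $d(T_j,I)>0.15D$ for all $j$;
\item[(c)] $I$ serves every pair $a\in T_j$, $b\in Q\setminus T_j$, for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every pair in $Q$ at distance more than $3D/4$ satisfies~\eqref{eq:ext}, and so is
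served by~$S'$. Among the vertices $t\in Q$ with $d(t,I)>0.9D$, choose a maximal
set $\{t_1,\dots,t_m\}$ with pairwise distances more than $3D/4$. Since
$S'\subseteq I$ serves any two of them, their distance exceeds $1.8D/1.01>3D/2$.
Thus the towns are disjoint. Maximality gives~(a), and the triangle inequality
gives~(b).

For~(c), let $\ell=d(a,b)$. We may assume $\ell\le3D/4$, as otherwise $S'$ serves
the pair. Then $3D/4<d(t_j,b)\le\ell+3D/4\le3D/2$, so some $y\in S'$ serves
$t_j,b$. It satisfies
\[
 d(b,y)\le(1+\eta)d(t_j,b)-d(t_j,y)<\ell+0.75D+0.015D-0.9D<\ell-D/8.
\]
In particular $\ell>D/8$, so $\ell\in W$. Moreover,
\[
 d(a,S')+d(b,S')\le\ell+2d(b,y)<3\ell-D/4\le\tfrac83\ell.
\]
Hence the extension $I$ of $S'$ serves $a,b$.
\qed\end{proof}

We now apply the lemma recursively. Let every vertex of $Q_0$ be within distance
$D_0$ of $S_0$, and put $D_i=0.9^iD_0$. Fix a constant $k$ and an interval
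$W=(\ell_0,\ell_1]$ with $\ell_0\le D_{k-1}/8$ and $\ell_1\ge\diam Q_0$.

The \emph{town tree} of depth $k$ has root $(Q_0,S_0)$. A node $\nu$ at depth $i$
is a pair $(Q_\nu,S_\nu)$ such that all of $Q_\nu$ is within distance $D_i$
of~$S_\nu$. Its \emph{interface} $I_\nu$ is obtained from $S_\nu$ by applying
Lemma~\ref{lem:ext} twice. If $i<k$, then Lemma~\ref{lem:towns} with $D=D_i$ gives
the towns $T_j$ of~$\nu$. The children of $\nu$ are the pairs
$(T_j,I_\nu\cup\{t_j\})$, together with $(Q_\nu\setminus\bigcup_jT_j,I_\nu)$ if
its first entry is non-empty.

The sets $Q_\nu$ of each depth partition $Q_0$, so the tree can be built in
polynomial time. Interfaces only grow from parent to child. As $k$ is constant,
\begin{equation}\label{eq:size}
 |I_\nu|\le\bigl(2h|S_0|\lceil\log_2(\ell_1/\ell_0)\rceil\bigr)^{O(1)}.
\end{equation}

\begin{lemma}\label{lem:exit}
If $T$ is a town of $\nu$, then $I_\nu$ serves every pair $a\in T$,
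$b\in Q_0\setminus T$.
\end{lemma}
\begin{proof}
Let $\nu'$ be the last node on the path from the root to $\nu$ with
$b\in Q_{\nu'}$. Then $a$ and $b$ lie in different children of $\nu'$, and at
least one of these is a town. By Lemma~\ref{lem:towns}(c), the set
$I_{\nu'}\subseteq I_\nu$ serves the pair.
\qed\end{proof}

\section{Structure of graphs with highway dimension 3}\label{sec:three}

In this section $\eta=0$. Let $G_{\le\ell}$ be the subgraph of $G$ formed by the
edges of length at most~$\ell$.

\begin{lemma}\label{lem:diam}
If $G$ has highway dimension at most $3$, then for every $\ell>0$ each component
of $G_{\le\ell}$ has diameter less than $1500\ell$.
\end{lemma}
\begin{proof}
Scale so that $\ell=1$.

\smallskip\noindent\emph{Sweeps.}
Let $\gamma=(p_0,\dots,p_m)$ be a path in $G_{\le1}$, and let
$3\le\sigma<d(p_0,p_m)$. A \emph{$\sigma$-sweep} moves two tokens $a,b$
along~$\gamma$, each by at most one edge per step. Token $a$ starts at $p_0$,
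token $b$ finishes at $p_m$, and $\sigma<d(a,b)\le\sigma+2$ at all times.

To see that a sweep exists, triangulate the region $0\le s\le t\le m$ by the
lattice segments with directions $(1,0)$, $(0,1)$ and $(1,1)$. Call a lattice
point $(s,t)$ high if $d(p_s,p_t)>\sigma$, and call a segment mixed if exactly one
of its ends is high. Each small triangle has zero or two mixed segments. The side
$s=t$ has none, and the side $s=0$ has an odd number. So some route from triangle
to triangle across mixed segments leads from the side $s=0$ to the side $t=m$. The
high ends of the segments on this route form a sweep.

At each time, choose a \emph{current hub} in $\spc(\sigma)$ on a shortest path
between the tokens. Two successive current hubs are joined by a walk via $a$ and
by a walk via $b$, of total length at most $2(\sigma+2)+2$. So their distance is
at most $\sigma+3\le2\sigma$. The \emph{hub graph} of the sweep consists of all
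current hubs, with an edge between any two distinct successive ones. It is
connected. By local $3$-sparsity it has maximum degree at most~$2$, and
\begin{equation}\label{eq:sat}
 \text{if $z$ has degree 2, then $\spc(\sigma)\cap B_z(2\sigma)$ consists of $z$
 and its two neighbours.}
\end{equation}
At most two vertices have degree less than~$2$. We call them \emph{ends}.

\smallskip\noindent\emph{Two scales.}
Suppose that $d(p_0,p_m)\ge1500$. Take an $80$-sweep of $\gamma$, with hub
graph~$Y$. Let $\gamma'$ be the subpath from $p_0$ to the final position of~$a$.
Each vertex of $\gamma'$ is visited by $a$, and so is within distance $82$ of~$Y$.
The endpoints of $\gamma'$ are at distance at least $1418$.

Now take a $100$-sweep of $\gamma'$. Its first and last hubs are at distance at
least $1214$. Restrict it to a minimal time interval in which the current hub
passes from the former to the latter. In this interval the current hub moves along
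a path $y_0,\dots,y_q$ of the hub graph. Since $d(y_j,y_{j+1})\le103$, we have
$q\ge12$. No ball of radius $200$ contains four of the $y_j$, so for
$1\le j\le q-2$,
\begin{equation}\label{eq:star}
 \text{no vertex of $G$ is within distance $97$ of both $y_j$ and $y_{j+1}$.}
\end{equation}
In particular $d(y_j,y_{j+1})>97$.

Consider the tokens just before or just after the current hub changes between such
$y_j$ and $y_{j+1}$. Then $d(a,y)+d(b,y)\le104$ for both $y\in\{y_j,y_{j+1}\}$.
By~\eqref{eq:star}, $a$ is at distance more than $97$ from one of these hubs, so
$b$ is within $7$ of that hub. By~\eqref{eq:star} again, $b$ is at distance more
than $97$ from the other hub, so $a$ is within $7$ of that one. Thus, at such a
change,
\begin{equation}\label{eq:change}
 \text{one token is within distance $7$ of $y_j$, and the other is within
 distance $7$ of $y_{j+1}$.}
\end{equation}

\smallskip\noindent\emph{The contradiction.}
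At most six of the $y_j$ are within distance $200$ of an end of~$Y$. Fix
$j\in\{2,\dots,q-3\}$ such that $y_j$ is not one of them. A shortest path from
$y_j$ to $y_{j+1}$ has length in $(97,103]$, so it contains some $v\in\spc(80)$.
By~\eqref{eq:star} we can write $\{y_j,y_{j+1}\}=\{y,y'\}$ with $d(v,y)\le6$.

By~\eqref{eq:change}, $y$ is within $7$ of $\gamma'$, and so within $89$ of some
$z\in Y$. Both $z$ and $v$ are within $192$ of $y_j$, so neither is an end of~$Y$.
As $d(v,z)\le95$, applying~\eqref{eq:sat} to $z$ shows that $v\in Y$. Applying it
to $v$ then shows that
\begin{equation}\label{eq:v}
 \spc(80)\cap B_v(160)\subseteq B_v(83).
\end{equation}

Write $y=y_i$ and $\{y_{i-1},y_{i+1}\}=\{y',y''\}$. We have $d(y',y)>97$. Also
$d(y',y'')>200$, because $B_{y'}(200)$ already contains $y'$ and its two
neighbours on the path. Consider the first change of the current hub from $y_i$ to
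$y_{i+1}$, and the maximal period with current hub $y_i$ that it ends. This period
began with a change from $y_{i-1}$. Throughout it, both tokens stay in $B_y(102)$.
By~\eqref{eq:change}, at one end of the period some token is at a vertex $u$ with
$d(u,y')\le7$. At the other end the same token is within $7$ of $y$ or of $y''$,
and so at distance more than $83$ from~$u$. It therefore visits a vertex $u'$ with
$80<d(u,u')\le81$.

A shortest path from $u$ to $u'$ contains some $v'\in\spc(80)$, which is within
$41$ of $u$ or of~$u'$. Hence $d(v',v)\le41+102+6<160$, and~\eqref{eq:v} gives
$d(v',v)\le83$. Now $d(v',y)\le89$ and $d(v',y')\le81+7$,
contradicting~\eqref{eq:star}.
\qed\end{proof}

Call $G$ \emph{reduced} if each edge is the unique shortest path between its
endpoints. Deleting all other edges preserves distances and does not increase the
highway dimension. In a reduced graph, a set that serves the endpoints of an edge
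contains one of them.

\begin{lemma}\label{lem:tw}
Let $G$ be reduced and of highway dimension at most $3$. Let
$U\subseteq B_x(\Delta)$ and $0<\mu\le\Delta$. In polynomial time one can find
disjoint connected vertex sets of $G[U]$, each of diameter at most $\mu$, and a
tree decomposition of width $O(\log(2\Delta/\mu))$ of the graph obtained from
$G[U]$ by contracting each of them.
\end{lemma}
\begin{proof}
Build the town tree of depth $80$ with $Q_0=U$, $S_0=\{x\}$, $D_0=\Delta$ and
$W=(D_{80}/8,2\Delta]$. By~\eqref{eq:size}, its interfaces have constant size. In
stage $i=0,\dots,80$, delete from $G[U]$ the set $I_\nu\cap Q_\nu$ for every node
$\nu$ of depth~$i$.

By Lemma~\ref{lem:towns}(c), every edge between two children of $\nu$ has an
endpoint in~$I_\nu$. So before stage $i$, each remaining component lies in a
single set $Q_\nu$ of depth~$i$, and it loses $O(1)$ vertices in that stage. For a
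leaf $\nu$, the endpoints of any edge of $G[Q_\nu]$ longer than $D_{80}$
satisfy~\eqref{eq:ext} with $S=S_\nu$, so one of them is deleted. By
Lemma~\ref{lem:diam}, the components left at the end have diameter at most
$1500D_{80}\le\Delta/2$.

Repeat this, with $\Delta/2$ in place of $\Delta$, in every component of diameter
more than~$\mu$. After $O(\log(2\Delta/\mu))$ stages in total, all components have
diameter at most $\mu$, and these are the sets we contract. The components arising
in the successive stages form a tree under inclusion, with root~$U$. The bag of
each consists of the vertices deleted in its own stage and in the stages of its
ancestors, from it and from them. For a final component we add its contracted
vertex. This is a tree decomposition of the stated width.
\qed\end{proof}

In particular, taking $\mu$ to be half the smallest distance, $G$ has treewidth
$O(1+\log\alpha)$, where the aspect ratio $\alpha$ is the ratio of the largest to
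the smallest distance. For $h=1$ this is the structural result of~\cite{DFKK}.

\section{Approximation schemes}

\subsection{Doubling terminal sets}

We use three known results. The first two concern $n$-point metrics of doubling
dimension~$\delta$.
\begin{itemize}
\item TSP has a randomized $(1+\eps)$-approximation running in time
$2^{(\delta/\eps)^{O(\delta)}}n+\eps^{-O(\delta)}n\log n$~\cite{BBGH}; see
also~\cite{FF}.
\item STP has a $(1+\eps)$-approximation running in time
$n(\log n)^{(1/\eps)^{O(\delta^2)}}$~\cite{BaG}. This is at most
$g(\delta,\eps)n^2$ for some function~$g$.
\item Let $\st(X)$ be the cost of an optimal Steiner tree for $X$, and let
$k=2^{\lceil1/\eps\rceil}$. In any metric, there is a connected hypergraph on $R$
whose hyperedges $X$ satisfy $2\le|X|\le k$ and
$\sum_X\st(X)\le(1+\eps)\st(R)$~\cite{BD}.
\end{itemize}
By repeating randomized calls and keeping the best result, we may assume that all
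calls succeed.

Scale so that all non-zero distances exceed~$1$. The \emph{nets} of a point set
$P$ are defined as follows. Put $N_i=P$ for $i\le0$. For $i\ge1$, let $N_i$ be a
maximal subset of $N_{i-1}$ with pairwise distances more than~$2^i$. Each $u\in P$
has a chain $u=u_0,u_1,\dots$ with $u_i\in N_i$ and $d(u_{i-1},u_i)\le2^i$. In
particular $d(u,N_i)<2^{i+1}$.

The algorithm of~\cite{BaG} needs the Steiner vertices to be doubling as well. We
first remove this requirement. Small components and nets are also combined
in~\cite{BaG}, to select Steiner points within a doubling space.

\begin{lemma}\label{lem:doubling}
In any finite metric whose terminal set has doubling dimension at most
$\delta\ge1$, TSP and STP can be approximated within $1+\eps$ in time
$g(\delta,\eps)$ times a fixed polynomial in the input size. For TSP,
$g(\delta,\eps)=2^{(\delta/\eps)^{O(\delta)}}$.
\end{lemma}
\begin{proof}
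For TSP, discard the non-terminals. For STP, let $N_i$ be the nets of $R$, let $k$
be as above, and put $L=10k^2/\eps$. We build a graph $G^*$, starting from the
complete graph on $R$ with lengths~$d$.

Consider each integer $i$ with $\log_2(\eps/k)-2\le i\le\log_2\diam R$, and each
non-empty $X'\subseteq N_i$ with $|X'|\le k$ and $\diam X'\le2^{i+3}k/\eps$.
Compute an optimal Steiner tree for $X'$, in time $3^k$ times a
polynomial~\cite{DW}. After short-cutting, it has at most $k$ vertices outside
$X'$ and at most $2k$ edges. Add it to $G^*$, using new \emph{level-$i$ copies} of
its vertices outside $X'$, and lengthening each edge by~$2^i$. The added tree has
length at most $L2^i$. Choose any vertex of $X'$ as the \emph{anchor} of these
copies. Each point of $N_i$ lies in $L^{O(\delta k)}$ of the sets $X'$, and so
anchors $L^{O(\delta k)}$ level-$i$ copies. This also bounds the size of~$G^*$.

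Mapping copies to their originals does not increase lengths. So the metric of
$G^*$ agrees with $d$ on $R$, and each solution in $G^*$ gives an original
solution of no greater cost. Conversely, let $X$ be a hyperedge as in the third
result above, with diameter~$\Delta$. Choose $i$ with
$2^{i+1}\le\eps\Delta/k<2^{i+2}$, and link each point of $X$ to a nearest point
of~$N_i$. The links cost at most $\eps\Delta$, and their endpoints in $N_i$ form
one of the sets~$X'$. The links and the tree added for $X'$ connect $X$ in $G^*$
at cost at most
\[
 \eps\Delta+\st(X')+2k2^i\le\st(X)+3\eps\Delta\le(1+3\eps)\st(X).
\]
Hence the optimum in $G^*$ is at most $(1+3\eps)(1+\eps)\st(R)$.

To bound the doubling dimension of $G^*$, take a set $Y$ of at least two vertices
in a ball of radius $\sigma$ of $G^*$, with pairwise distances more than
$\sigma/2$. A level-$i$ copy is at distance at least $2^i$ from every other
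vertex, so only levels with $2^i\le2\sigma$ occur in~$Y$. First consider the
terminals in $Y$ and the copies with $L2^i\le\sigma/8$. Replacing these copies by
their anchors gives terminals with pairwise distances in $(\sigma/4,3\sigma]$, so
there are $2^{O(\delta)}$ of them. For each of the $O(\log L)$ other levels, the
anchors form a subset of $N_i$ of diameter at most $2\sigma+2L2^i\le18L2^i$, so
there are $L^{O(\delta)}$ anchors. Thus $|Y|\le L^{O(\delta k)}$, and $G^*$ has
doubling dimension $O(\delta k\log L)$. Apply~\cite{BaG} to $G^*$ and
rescale~$\eps$.
\qed\end{proof}

\subsection{Any bounded highway dimension}

Fix $\eps\le\frac1{20}$, put $\Lambda=32/\eps$, and assume the setting of
Section~\ref{sec:structure} with $\eta\le\eps/(32\Lambda)=\eps^2/1024$. We treat
both problems at once. A \emph{solution} for $R$ is a connected multigraph $F$ on
a subset of $V$ containing $R$. For TSP, all its degrees must also be even. An
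edge $uv$ costs $d(u,v)$, and $w(F)$ is the total cost.

Let $N_i$ now be the nets of~$V$. Following~\cite{BGK}, call an edge $uv$
\emph{net-respecting} if $u,v\in N_i$ whenever $2^i\le\eps\,d(u,v)$.

\begin{lemma}\label{lem:nr}
Any two vertices $u,v$ are joined by a walk of net-respecting edges of length at
most $(1+16\eps)d(u,v)$.
\end{lemma}
\begin{proof}
Let $\ell=d(u,v)$. If $\eps\ell\le1$, take the edge $uv$. Otherwise choose $j$
with $\eps\ell\le2^j<2\eps\ell$, and follow the chains
$u_0,\dots,u_j,v_j,\dots,v_0$, omitting loops. Each chain has length less than
$4\eps\ell$. Its $i$th edge has length at most $2^i$ and both ends in $N_{i-1}$,
so it is net-respecting. The middle edge has length at most $(1+8\eps)\ell<2\ell$
and both ends in $N_j$, so it is net-respecting too.
\qed\end{proof}

For $x\in V$ and $\rho=2^i$ with $i\ge0$, let $\mathcal T(x,\rho)$ be the town
tree of depth $44$ with
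\[
 Q_0=B_x(25\rho),\quad S_0=\{x\}\cup\bigl(N_{i+5}\cap B_x(11\rho)\bigr),\quad
 D_0=25\rho,\quad W=(\rho/32,\Lambda\rho].
\]
Here $D_{44}\le\rho/4<D_{43}$, so $W$ is admissible. Also $|S_0|\le2$, so
by~\eqref{eq:size} all interfaces have size at most some $s=(h/\eps)^{O(1)}$. Each
interface contains~$x$. It arises from vertices of $Q_0$ by at most $90$
extensions, and so lies in $B_x(200\Lambda\rho)$. Call a town \emph{inner} if it
is contained in $B_x(11\rho)$.

\begin{lemma}\label{lem:inner}
Let $T$ be a town of a node $\nu$ of $\mathcal T(x,\rho)$.
\begin{enumerate}
\item[(a)] $d(T,I_\nu)>\rho/32$ and $\diam T\le10\,d(T,I_\nu)$.
\item[(b)] If $T$ meets $B_x(\rho)$, then $T$ is inner.
\item[(c)] If $T$ is inner, then $I_\nu$ serves every pair $a\in T$,
$b\in V\setminus T$ with $d(a,b)\le\Lambda\rho$, and no net-respecting edge longer
than $\Lambda\rho$ has an endpoint in~$T$.
\end{enumerate}
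\end{lemma}
\begin{proof}
If $\nu$ has depth $j\le43$, then $d(T,I_\nu)>0.15D_j$ and $\diam T\le1.5D_j$.
This gives~(a). Since $x\in I_\nu$, (b) follows from~(a).

In~(c), the case $b\in Q_0$ is Lemma~\ref{lem:exit}. Otherwise $d(a,b)>14\rho$,
and so $d(a,x)+d(b,x)\le22\rho+d(a,b)\le\frac83d(a,b)$. The pair is then served by
the first extension of $S_0$, which is contained in $I_\nu$. Finally, a
net-respecting edge longer than $\Lambda\rho$ has both ends in $N_{i+5}$. But
$T\cap N_{i+5}\subseteq S_0\subseteq I_\nu$, and $T$ is disjoint from $I_\nu$
by~(a).
\qed\end{proof}

Call a node $\nu$ \emph{rich} if at least $25600\Lambda|I_\nu|/\eps$ of its inner
towns contain a terminal. Put $M=25600\Lambda s/\eps$ and
$K=(M+1)^{44}s=(h/\eps)^{O(1)}$.

\begin{lemma}\label{lem:cover}
Suppose that neither $\nu$ nor any descendant of $\nu$ is rich. Then $K$ balls of
radius $\rho/4$ cover $R\cap Q_\nu\cap B_x(\rho)$. If
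$Q_\nu\subseteq B_x(11\rho)$, then $K$ such balls cover $R\cap Q_\nu$.
\end{lemma}
\begin{proof}
We prove both claims with the bound $(M+1)^{44-j}s$ at depth $j$, by induction
from the leaves. At a leaf, use the balls around $S_\nu$. At any other node, each
town meeting the set to be covered contains a terminal. It is also inner, by
Lemma~\ref{lem:inner}(b) or by the assumption on~$Q_\nu$. So at most $M+1$
children meet that set, and the induction hypothesis applies to each.
\qed\end{proof}

\paragraph{The algorithm.}
We go through $\rho=1,2,4,\dots$, up to the first value that is at least
$\diam V$. For each $\rho$ we go through all $x\in V$. As long as $x\in R$ and
$\mathcal T(x,\rho)$ has a node that is rich for the current set $R$, we perform
the following \emph{cut}.

\begin{quote}
Choose a rich node $\nu$ of maximum depth. Let $I=I_\nu$, and let
$T_1,\dots,T_m$ be its inner towns that contain terminals. Record the sets
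$R_j=R\cap T_j$, and remove them from~$R$.
\end{quote}

Only the terminal set changes, never the graph. There are at most $n$ cuts, and
$x$ is still a terminal after a cut because $x\in I$.

Each recorded set $R_j$ defines a \emph{town instance}. Its metric $d_I$ is
obtained by contracting $I$ to a single point $z$. That is, for $u,v\notin I$,
\[
 d_I(u,z)=d(u,I),\qquad d_I(u,v)=\min\{d(u,v),\,d(u,I)+d(v,I)\}.
\]
Its terminal set is $R_j\cup\{z\}$. The \emph{final instance} consists of $d$ and
the terminals left at the end.

\begin{lemma}\label{lem:pieces}
The terminal sets of the final instance and of all town instances have doubling
dimension $O(\log(h/\eps))$.
\end{lemma}
\begin{proof}
Call a set $X$ \emph{$\rho$-thin} if, for each $x\in X$, every subset of
$X\cap B_x(\rho)$ with pairwise distances more than $\rho/2$ has at most $K$
points. This property passes to subsets. It holds trivially for $\rho<1$ and for
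$\rho\ge2\diam V$. A set that is $2^i$-thin for all integers $i$ has doubling
dimension at most $2\log_2K$.

If $x$ is a terminal after scale $\rho$ has been processed, then
$\mathcal T(x,\rho)$ had no rich node when we finished with~$x$. By
Lemma~\ref{lem:cover}, $R$ is therefore $\rho$-thin from then on. This settles the
final instance.

A set $R_j$ recorded at scale $\rho$ is likewise thin at all smaller powers of
two. By the choice of $\nu$, Lemma~\ref{lem:cover} applies to the child $T_j$. So
$K$ balls of radius $\rho/4$ cover $R_j$, and $R_j$ is also thin at all scales
from $\rho$ upwards. By Lemma~\ref{lem:inner}(a), $d/5\le d_I\le d$ on~$T_j$.
Hence the doubling dimension stays $O(\log K)$ when we pass to $d_I$ and add the
single point~$z$.
\qed\end{proof}

The \emph{value} $\phi$ of a cut is the sum of the optima of its town instances.
Each optimum exceeds $\rho/32$ and $\nu$ is rich, so
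\begin{equation}\label{eq:patch}
 800\Lambda\rho|I|\le\eps\phi.
\end{equation}
Suppose that every component of some multigraph meets $I$ and that, for TSP, all
its vertices of odd degree lie in~$I$. To \emph{patch} it, join each
$y\in I\setminus\{x\}$ to $x$ by one or two parallel edges, so that $y$ gets even
degree. The result is connected. For TSP, the degree of $x$ is then even as well.
The new edges cost at most $400\Lambda\rho|I|\le\eps\phi/2$.

\begin{lemma}\label{lem:cost}
Let $\OPT$ be the optimum of the input, $\OPT'$ the optimum of the final instance,
and $\Phi$ the total value of all cuts. Then
$\OPT'+(1-2\eps)\Phi\le(1+16\eps)\OPT$.
\end{lemma}
\begin{proof}
We maintain a solution $F$ for the current terminal set in which every edge is
net-respecting or has length at most $\Lambda\rho$. This invariant survives when
$\rho$ increases. By Lemma~\ref{lem:nr}, we can start with
$w(F)\le(1+16\eps)\OPT$. It suffices to decrease $w(F)$ by at least
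$(1-2\eps)\phi$ at each cut of value~$\phi$.

Consider an edge $ab$ of $F$ with $a\in T_j$ and $b\notin T_j\cup I$ for some~$j$.
By the invariant and Lemma~\ref{lem:inner}(c), it has length at most $\Lambda\rho$
and is served by some $y\in I$. Replace it by $ay$ and $yb$. This preserves
connectivity and parities, and increases the cost by at most
\[
 \eta\Lambda\rho\le\eps\rho/32\le\eps\,d(a,y).
\]
In particular $d(y,b)\le d(a,b)$, and symmetrically for the edge that matters
below: every new edge with no endpoint in a town has length at most $\Lambda\rho$.
Both new edges have an endpoint in $I$, so neither is replaced again.

After these replacements, every edge leaving one of $T_1,\dots,T_m$ ends in~$I$.
Let $F_j$ consist of the edges with an endpoint in $T_j$, and let $F_0$ be what
remains when these towns are deleted. Charging each increase to its edge $ay$
gives
\[
 w(F_0)+(1-\eps)\sum_{j=1}^m w(F_j)\le w(F).
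\]
The whole multigraph is connected and contains $x$, so every component of each of
$F_0,\dots,F_m$ meets~$I$. For TSP, their vertices of odd degree all lie in~$I$.
Contracting $I$ therefore turns $F_j$ into a solution of the $j$th town instance,
and $\sum_{j\ge1}w(F_j)\ge\phi$.

Patch $F_0$, and replace the patching edges by the walks of Lemma~\ref{lem:nr},
which at most doubles their cost. The result is a solution for the new terminal
set and satisfies the invariant. It costs at most
$w(F_0)+\eps\phi\le w(F)-(1-2\eps)\phi$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The cuts take polynomial time. By Lemmas~\ref{lem:doubling} and~\ref{lem:pieces},
we can compute $(1+\eps)$-approximations for the at most $n+1$ resulting instances
within the stated time. For TSP, note that $\delta=O(\log(h/\eps))$ gives
$(\delta/\eps)^{O(\delta)}=2^{O(\log^2(h/\eps))}$.

For each cut, transfer the solutions of its town instances back to~$d$. An edge
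$uz$ becomes an edge from $u$ to a nearest vertex of~$I$. An edge $uv$ with
$d_I(u,v)<d(u,v)$ becomes two such edges, one at $u$ and one at~$v$. Costs and
degrees outside $I$ are unchanged, and each component meets~$I$. Patching the
union gives a solution for $\{x\}\cup R_1\cup\dots\cup R_m$ of cost at most
$(1+2\eps)\phi$.

Output the union, with multiplicities, of these solutions and the solution of the
final instance. The vertex $x$ of a cut is a terminal immediately after that cut.
So, by induction over the cuts in reverse order, the union is a solution for the
original terminals. By Lemma~\ref{lem:cost} it costs at most
\[
 (1+\eps)\OPT'+(1+2\eps)\Phi\le\frac{(1+2\eps)(1+16\eps)}{1-2\eps}\,\OPT
 \le(1+24\eps)\OPT.
\]
Running the algorithm with $\eps/24$ in place of $\eps$ proves the theorem.
\qed\end{proof}

\subsection{Highway dimension 3}

Given a tree decomposition of width $t$, one can solve STP~\cite{BCKN} and TSP
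with an arbitrary terminal set~\cite{Le,SS} exactly and deterministically in time
$2^{O(t)}|G|^{O(1)}$.

\begin{proof}[of Theorem~\ref{thm:fptas}]
Assume that $G$ is reduced, $|R|\ge2$ and $\eps\le1$. Let $\Delta$ be twice the
cost of a minimum spanning tree of $(R,d)$. For both problems,
$\OPT\le\Delta\le4\OPT$. Fix $x\in R$. Every optimal solution in $G$ lies in
$U=B_x(\Delta)$.

Apply Lemma~\ref{lem:tw} with $\mu=\eps\Delta/n$. Make a contracted set a terminal
if it contains one, and keep the lengths of the remaining edges. The contracted
instance has optimum at most $\OPT$. It comes with a tree decomposition of width
$O(\log(n/\eps))$, so we can solve it exactly in time $(|G|/\eps)^{O(1)}$.

Undo the contractions, and add a spanning tree of each contracted set that the
solution visits. For TSP, each such set now contains an even number of vertices of
odd degree. We make all degrees even by doubling a suitable subset of its tree
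edges. In total we add at most $2n$ edges. Each has length at most $\mu$, as $G$
is reduced. The cost is thus at most $\OPT+2\eps\Delta\le(1+8\eps)\OPT$.
\qed\end{proof}

\section{Strong hardness for constant highway dimension}

We show that any subgraph of the grid acquires constant highway dimension when
suitable long edges are added. The construction is a variant of the network
formation model of Abraham et al.~\cite{AFGW}, in which longer roads are faster.

\begin{lemma}\label{lem:grid}
Let $H$ be a subgraph of the grid on $\{0,\dots,m\}^2$, where $m\ge1$, with unit
edge lengths. In time polynomial in $m$ one can add edges with integer lengths in
$[4,4m]$, and no vertices, so that the highway dimension becomes at most $289^2$.
\end{lemma}
\begin{proof}
For $i\ge0$, the \emph{level-$i$ cells} are the squares
$18^i\cdot([a,a+1)\times[b,b+1))$ with $a,b\in\mathbb Z$. The lexicographically
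smallest vertex of $H$ in such a cell is a \emph{level-$i$ leader}. It is also a
leader on all lower levels. Let $L$ be minimal with $18^L>m$. For $1\le i\le L$,
join each level-$i$ leader to all other vertices in its cell and in the eight
surrounding cells, by \emph{level-$i$ edges} of length~$4^i$. The edges of $H$
have level~$0$. Among parallel edges keep a shortest one.

The ends of a level-$i$ edge are at $\ell_\infty$-distance at most $2\cdot18^i$.
This and the construction give two facts.
\begin{enumerate}
\item[(i)] If a path from $u$ to $v$ has length $\lambda$ and uses only levels up
to $j$, then $\|u-v\|_\infty\le2(9/2)^j\lambda$.
\item[(ii)] If $j\ge1$ and $\|u-v\|_\infty\le18^j$, then $d(u,v)\le2\cdot4^j$, via
a leader of level $\min\{j,L\}$.
\end{enumerate}
For $j\ge1$, every shortest path longer than $2\cdot4^j$ has an edge of level at
least~$j$. Otherwise it would have a prefix of length in
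$(2\cdot4^j,9\cdot4^{j-1}]$. By~(i) the ends of this prefix would be at
$\ell_\infty$-distance at most $18^j$, contradicting~(ii). So every such path
contains a level-$j$ leader.

Given $r$, let $j\ge0$ be minimal with $r<2\cdot4^{j+1}$, and let $\spc(r)$ be the
set of level-$j$ leaders. This is a shortest path cover: for $j=0$ it contains all
vertices, and for $j\ge1$ we have $r\ge2\cdot4^j$. A path of length at most
$2r<4^{j+2}$ uses only levels up to $j+1$. By~(i), $B_v(2r)$ therefore lies within
$\ell_\infty$-distance $144\cdot18^j$ of~$v$, and meets at most $289^2$ cells of
level~$j$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
For TSP we reduce from the Hamiltonian cycle problem in connected grid graphs,
which is $\mathsf{NP}$-complete~\cite{IPS}. Such a graph $H$ with $n\ge3$ vertices
fits into $\{0,\dots,n\}^2$. Apply Lemma~\ref{lem:grid}. A closed walk through all
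vertices has at least $n$ edges. It has length $n$ if and only if it is a
Hamiltonian cycle of~$H$.

For STP we reduce from \textsc{Connected Vertex Cover} in connected planar graphs
of maximum degree~$4$, which is $\mathsf{NP}$-complete~\cite{GJ}. Let $J$ be such
a graph with at least two edges. In polynomial time, embed a subdivision $H$ of
$J$ into a grid of polynomial size~\cite{Val}. After stretching by a factor
of~$2$, every edge is subdivided. Let $R$ be the set of subdivision vertices. For
$X\subseteq V(J)$, the graph $H[R\cup X]$ is connected exactly when $X$ is a
connected vertex cover of~$J$. So an optimal Steiner tree in $H$ costs
$|R|+\kappa-1$, where $\kappa$ is the minimum size of such a cover.

Apply Lemma~\ref{lem:grid} to~$H$. Whenever $R$ is split into two non-empty parts,
some path of length at most $2$ in $H$ joins them. An added edge in a Steiner tree
could thus be dropped or replaced by a cheaper path, so the optimum does not
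change.

All lengths are polynomially bounded integers, so both problems are strongly
$\mathsf{NP}$-hard. The optima are polynomially bounded as well, so an FPTAS would
find them in polynomial time.
\qed\end{proof}

\section{Conclusions}

Locally sparse shortest path covers alone are enough for efficient approximation
schemes for TSP and STP. These schemes can be made fully polynomial up to highway
dimension~$3$, but not for all constants unless $\mathsf P=\mathsf{NP}$.

Disser et al.~\cite{DFKK} gave conditional evidence that the treewidth cannot be
bounded by $f(h)\operatorname{polylog}(\alpha)$ in general. Lemma~\ref{lem:grid}
confirms this unconditionally. Applied to the full grid, it gives graphs of
constant highway dimension with aspect ratio at most $2m$ and treewidth at
least~$m$.

The largest highway dimension that allows an FPTAS remains open.
Lemma~\ref{lem:diam} already fails for $h=4$: a path of unit edges has highway
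dimension at most~$4$, as is seen by taking every $(\lfloor r\rfloor+2)$th vertex
as a hub for scale~$r$. An FPTAS for $h=4$ would therefore need a further idea.

\end{document}
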